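# Quasilinear Hamiltonian Flows on Compact Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrödinger equations on a compact manifold have no smoothing effect, and for general quasilinear Hamiltonian nonlinearities local well-posedness was known for a single equation on a flat torus. We prove local well-posedness for large smooth data on every compact manifold, with or without boundary, for Hamiltonian systems of any size and any order whose energy has a coercive second variation. Applications include the bi-Schrödinger flow in every dimension and the Hamiltonian flow of the Willmore energy in codimension two.

## 1. Introduction

A *quasilinear Hamiltonian Schrödinger system* is the Hamiltonian flow of a general energy of a complex field and its gradient. Let $M$ be a compact $d$-dimensional Riemannian manifold with smooth, possibly empty, boundary. For $u(t):M\to\mathbb C^n$ and a smooth real function $h$, the system reads
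$$
i\partial_tu=\frac{\delta \mathcal H}{\delta\bar u},\qquad \mathcal H(u)=\int_M h(x,u,\nabla u).\tag{1.1}
$$
For instance, $h=|\nabla u|^2+\frac12|\nabla\gamma(|u|^2)|^2+F(|u|^2)$ gives
$$
i\partial_tu=-\Delta u-\gamma'(|u|^2)\,u\,\Delta\gamma(|u|^2)+F'(|u|^2)u.\tag{1.2}
$$
This equation models superfluid films when $\gamma(s)=s$ [Ku], and the self-channeling of laser beams when $\gamma(s)=\sqrt{1+s}$ [BHS].

Flows of the same kind occur in geometry. For maps into a Kähler manifold, the Dirichlet energy generates the Schrödinger flow [DW1], and the bi-energy generates the fourth order *bi-Schrödinger flow* of Q. Ding and Y. Wang [DW2]. Submanifolds of codimension two carry the Marsden–Weinstein symplectic form [MW, HV], so every curvature energy defines a flow of them. The volume gives the skew mean curvature flow, whose local theory is established in [SS, So].

On $\mathbb R^d$, general quasilinear Schrödinger equations are solved by means of local smoothing, under a nontrapping assumption [KPV, MMT]. On a compact manifold every ray is trapped, and without further structure the problem can be ill-posed [Ch]. Hamiltonian equations on the circle were treated in [BHM, FI1]. Feola and Iandoli [FI2] then solved (1.1) for $n=1$ on flat tori, and Iandoli [I] lowered the required regularity to $H^s$ with $s>d/2+3$. A parallel result for the Euler–Korteweg equations is in [BMM].

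These proofs diagonalize a $2\times2$ symbol by paradifferential calculus. That step does not carry over to a boundary, or to larger systems whose eigenvalues cross. In bounded domains there are results for particular equations, such as the Schrödinger flow into the sphere [CW]. For the bi-Schrödinger flow, the results known to us concern one-dimensional domains [O1, O2]. To our knowledge, the well-posedness of the general system (1.1) has remained open on curved manifolds, in bounded domains, and for $n\ge2$.

We settle these cases together, in a setting where the order is also arbitrary. Let $E=E_1\oplus\dots\oplus E_q$ be a sum of Euclidean vector bundles over $M$ with metric connections. Assign an order $m_a\ge0$ to each $E_a$, and put $m=\max m_a$. For a section $u=(u_a)$ of $E$, the collection
$$
Du=(\nabla^lu_a)_{1\le a\le q,\ 0\le l\le m_a}
$$
is a section of a vector bundle $Z$. Given a smooth function $h$ on an open set $\mathcal O\subset Z$, define
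$$
\mathcal H(u)=\int_Mh(Du).\tag{1.3}
$$
Let $\omega$ be a smooth field of nondegenerate skew forms on the fibres of $E$, such that
$$
\omega(E_a,E_b)=0\quad\text{whenever } m_a=m_b=0.\tag{1.4}
$$
For each $a$ and each component $\Gamma$ of $\partial M$, choose an integer $0\le l_{a,\Gamma}\le m_a$, and set
$$
V=\Big\{v\in\bigoplus_aH^{m_a}(E_a):\ \nabla^jv_a=0\text{ on }\Gamma\text{ for }j<l_{a,\Gamma}\Big\}.
$$
We study the problem
$$
\int_M\omega(\partial_tu,\varphi)=\mathcal H'(u)\varphi\quad\text{for all }\varphi\in V,\qquad \partial_tu\in V,\qquad u(0)=u_0.\tag{1.5}
$$
The choice $l_{a,\Gamma}=m_a$ is the Dirichlet condition. The choice $l_{a,\Gamma}=0$ gives the natural boundary condition of $\mathcal H$, which is in general nonlinear.

A smooth section $u_0$ is *compatible* if there are smooth $u_1,u_2,\ldots\in V$ such that $\sum_j u_jt^j/j!$ solves (1.5) as a formal power series. This is necessary for the existence of a smooth solution, and it is automatic if $\partial M=\emptyset$. Our only other hypothesis is that, for some $c>0$ and $\lambda\ge0$,
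$$
\mathcal H''(u_0)(v,v)\ge c\|Dv\|_{L^2}^2-\lambda\sum_{m_a\ge1}\|v_a\|_{L^2}^2\qquad\text{for all }v\in V.\tag{1.6}
$$
Put $k_0=\lfloor d/2\rfloor+4$. Throughout, constants may depend on $M,E,\omega,h,V$.

**Theorem 1.1.** *Let $u_0$ be smooth and compatible. Suppose that $Du_0$ takes values in a compact set $K\subset\mathcal O$ and that (1.6) holds. Then (1.5) has a unique solution $u\in C^\infty([-T,T]\times M)$, where $T>0$ depends only on $K,c,\lambda$ and an upper bound for $\|u_0\|_{H^{m(2k_0+1)}}$. Among data satisfying the same bounds, the map $u_0\mapsto u$ is continuous in the $C^\infty$ topologies.*

For equal orders on a closed manifold, no derivatives are lost.

**Theorem 1.2.** *Suppose that $\partial M=\emptyset$ and all $m_a=m$. There is $s_0=s_0(d,m)$ with the following property. Let $s\ge s_0$ be real, and let $u_0\in H^s$ satisfy $Du_0(M)\subset\mathcal O$ and (1.6). Then there is $T>0$ such that every datum in an $H^s$-neighborhood of $u_0$ has a unique solution in $C([-T,T];H^s)$. The solution map is continuous between these spaces.*

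**Corollary 1.3.** *Each of the following problems has a unique smooth local solution for every smooth compatible initial value.*

*(a) The system (1.1), on a closed manifold or with the Dirichlet condition, if $h$ satisfies the strict Legendre–Hadamard condition along $u_0$. The natural boundary condition is allowed if the Hessian of $h$ in $\nabla u$ is positive definite along $u_0$. Both statements apply to (1.2).*

*(b) The Hamiltonian flow of $\int(\beta|\tau(u)|^2+e(x,u,du))$ for maps from a closed Riemannian manifold to a Kähler manifold. Here $\tau$ is the tension field, $\beta\neq0$, and $e$ is any smooth function.*

*(c) The flow $\partial_tF=J\nabla\mathcal W(F)$ of closed oriented immersed submanifolds of codimension two in an oriented Riemannian manifold. Here $J$ is the rotation by $\pi/2$ in the normal plane and $\mathcal W=\int|\mathbf H|^2$ is the Willmore energy.*

*(d) The magnetoelastic system*
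$$
\partial_t^2y=-\frac{\delta\mathcal U}{\delta y},\qquad \partial_t\mathbf n=\mathbf n\times\frac{\delta\mathcal U}{\delta \mathbf n},\qquad \mathcal U=\int_M U(\nabla y,\mathbf n,\nabla\mathbf n),
$$
*for $(y,\mathbf n):M\subset\mathbb R^3\to\mathbb R^3\times S^2$ with Dirichlet conditions, if $U$ satisfies the strict Legendre–Hadamard condition jointly in $(\nabla y,\nabla \mathbf n)$ at the initial state.*

**Remark 1.4.** Positivity in (1.6) cannot be weakened to invertibility of the principal symbol. On the circle, take $h=|u_x|^2-|v_x|^2+2\operatorname{Re}(uv_x)$. Then $w=u+\bar v$ solves $iw_t=-w_{xx}+w_x$, so $|\hat w(t,\xi)|=e^{\xi t}|\hat w(0,\xi)|$. Smooth data with $\hat w(0,\xi)=e^{-\sqrt{|\xi|}}$ have no solution in either time direction.

**Remark 1.5.** We have not optimized the regularity. For a single equation on a flat torus, [I] needs fewer derivatives than Theorem 1.2.

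The difficulty is that spatial differentiation destroys both the Hamiltonian structure and the boundary conditions. We therefore differentiate only in time and recover spatial regularity from elliptic estimates. This is the classical approach to hyperbolic mixed problems [DH, Ka1, Ko], which correspond to the orders $(1,0)$ above. It has also been used for semilinear Schrödinger equations [Ka2] and for the Schrödinger flow [CW].

Two observations make it work for (1.5) in general. If the $k$-th time derivative of the equation is tested with $\partial_t^{k+1}u$, the form $\omega$ drops out, so nothing has to be diagonalized. Moreover, it suffices to recover one spatial derivative from each time derivative, whatever the orders $m_a$ are.

We construct solutions by dissipative approximation, as is done for geometric flows in [DW1, SS]. Here the dissipation is given by the second variation itself. Up to a lower order term and a small forcing, we solve
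$$
\int_M\omega(\partial_tu,\varphi)=\mathcal H'(u)\varphi+\varepsilon\,\mathcal H''(u)(\partial_tu,\varphi).
$$
This is an ordinary differential equation in a Sobolev space. Its right side equals $(1+\varepsilon\partial_t)\mathcal H'(u)\varphi$, and this identity makes the elliptic estimates uniform in $\varepsilon$. The resulting bound, Theorem 4.2, is the main step.

Section 2 fixes the function spaces and puts the examples in the form (1.5). Section 3 contains the estimates for the second variation. In Section 4 we study the perturbed flow and prove Theorems 1.1 and 1.2.

## 2. Preliminaries

### 2.1. Function spaces and the symplectic form

For an integer $r\ge0$, let
$$
X^r=\bigoplus_aH^{m_a+r}(E_a),\qquad \|v\|_r=\|Dv\|_{H^r},\qquad V^r=V\cap X^r.
$$
Let $Y^r$ be the space of functionals on $V$ of the form
$$
\varphi\mapsto\sum_a\sum_{l=0}^{m_a}\int_M\langle F_{a,l},\nabla^l\varphi_a\rangle,\qquad F_{a,l}\in H^{\max(r-m_a+l,\,0)},
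$$
with the quotient norm. Then $Y^0=V^*$. Every $F\in H^r(Z)$ defines the element $\varphi\mapsto\int\langle F,D\varphi\rangle$ of $Y^r$, which we also denote by $F$. For a bilinear form $B$ we write $Bv=B(v,\cdot)$.

We use two standard facts about $H^S$ for an integer $S>d/2$; see [T, Ch. 13]. If $\delta_i\ge0$ are integers and $\delta=\sum\delta_i\le S$, then
$$
\|g_1\cdots g_p\|_{H^{S-\delta}}\le C\prod_i\|g_i\|_{H^{S-\delta_i}}.\tag{2.1}
$$
If $\Psi$ is a smooth fibre map, then $z\mapsto\Psi(z)$ is smooth on $H^S$, and
$$
\|\Psi(z)\|_{H^S}\le C(\|z\|_{L^\infty})(1+\|z\|_{H^S}).\tag{2.2}
$$
Set
$$
\Omega(v,\varphi)=\int_M\omega(v,\varphi),\qquad \Pi(v,\varphi)=\sum_{m_a\ge1}\int_M\langle v_a,\varphi_a\rangle.
$$

**Lemma 2.1.** *(i) For $r\ge1$ we have $\|\Omega v\|_{Y^r}+\|\Pi v\|_{Y^r}\le C\|v\|_{r-1}$. If all $m_a=m$ and $r\ge2m$, the right side can be replaced by $C\|v\|_{r-2m}$.*

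*(ii) For every $\delta>0$ there is $C_\delta$ such that $\Pi(v,v)\le\delta\|v\|_0^2+C_\delta\|\Omega v\|_{Y^0}^2$ for all $v\in V$.*

*Proof.* By (1.4), both forms pair $v_a$ with $\varphi_b$ only when $m_a+m_b\ge1$. In that case $m_a+r-1\ge\max(r-m_b,0)$. This gives the first part of (i), and the second part is the same count.

If (ii) fails, there are $v_i\in V$ with $\|v_i\|_0=1$, $\Pi(v_i,v_i)\ge\delta$ and $\Omega v_i\to0$. A subsequence converges weakly to some $v$ with $\Omega v=0$. Since $\omega$ is nondegenerate, $v=0$. Rellich's theorem then gives $\Pi(v_i,v_i)\to0$ along this subsequence, a contradiction. ∎

### 2.2. The principal symbol

Let $L$ be a continuous field of symmetric bilinear forms on $Z$. For a unit covector $\xi$ and $\eta\in E_x$, let $\xi\cdot\eta\in Z_x$ have top components $\xi^{\otimes m_a}\otimes\eta_a$ and lower components zero. The principal symbol of $\int L(Dv,D\varphi)$ is $P_\xi(\eta,\eta)=L(\xi\cdot\eta,\xi\cdot\eta)$.

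If this form satisfies (1.6), then
$$
P_\xi(\eta,\eta)\ge c|\eta|^2\quad\text{on }M.\tag{2.3}
$$
To see this, test with the real and imaginary parts of $v_a=(i\mu)^{-m_a}\chi e^{i\mu\phi}\eta_a$, where $d\phi(x)=\xi$. Let $\mu\to\infty$ and concentrate the cutoff $\chi$ at an interior point $x$. Boundary points follow by continuity.

When all orders are equal, (2.3) is the strict Legendre–Hadamard condition. By Gårding's inequality it implies (1.6), with a smaller $c$, on a closed manifold or under Dirichlet conditions. For any $V$, (1.6) holds if $L$ is positive definite on the top components, since the intermediate derivatives are absorbed by interpolation.

### 2.3. Hamiltonian structure of the examples

Nonlinear targets are handled by Darboux's theorem with parameters.

**Lemma 2.2.** *Let $\omega_x$ be a symplectic form near $0\in E_x$, depending smoothly on $x\in M$. There is a fibre-preserving diffeomorphism between neighborhoods of the zero section, tangent to the identity along that section, which pulls $\omega_x$ back to the constant form $\omega_x(0)$.*

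*Proof.* We use Moser's argument in each fibre. Let $\alpha_x$ be the primitive of $\omega_x-\omega_x(0)$ given by the radial homotopy. It is smooth in $x$ and vanishes to second order at $0$. Define $X_\theta$ by $\iota_{X_\theta}(\omega_x(0)+\theta\, d\alpha_x)=-\alpha_x$ for $0\le\theta\le1$. The time-one flow of $X_\theta$ is the required map. ∎

*Proof of Corollary 1.3, assuming Theorem 1.1.* For (a), take $\omega(v,\varphi)=2\operatorname{Re}\langle iv,\varphi\rangle$ and apply Section 2.2.

For (b), write maps near $u_0$ as $\exp_{u_0}v$ and apply Lemma 2.2 to the pull-back of the Kähler form. Hamilton's equation is invariant under this pointwise change of variables, so it becomes (1.5) with $m=2$. The principal symbol at $v=0$ is $2\beta|\eta|^2$. Thus (1.6) holds if $\beta>0$. If $\beta<0$, replace $(\mathcal H,\omega)$ by $(-\mathcal H,-\omega)$.

For (c), write nearby submanifolds as graphs $\exp_{F_0}v$ of normal sections over $F_0$. The Marsden–Weinstein form is $\int F^*(\iota_Y\iota_X\mathrm{vol})$. On the normal bundle, the ambient volume form pulls back to $\vartheta(x,v)\,dv^1\wedge dv^2\wedge d\mu(x)$ with $\vartheta>0$. On variations of $v$, the symplectic form is therefore the integral of the fibrewise area form $\vartheta\,dv^1\wedge dv^2$, and Lemma 2.2 applies. The principal symbol of $\mathcal W''(F_0)$ is $2|\eta|^2$, so Theorem 1.1 gives a unique solution in this chart.

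Both the symplectic form and $\mathcal W'$ vanish on tangential variations. With the appropriate sign of $\omega$, the equation in the chart therefore says $(\partial_tF)^\perp=J\nabla\mathcal W$. A unique reparametrization, found by solving an ordinary differential equation, removes the tangential velocity. Conversely, every smooth solution is a normal graph for a short time, which gives uniqueness.

For (d), use the unknowns $(y,p,\mathbf n)$ with orders $(1,0,1)$ and $\mathcal H=\frac12\int|p|^2+\mathcal U$. Take the canonical form on $(y,p)$ and the area form on $S^2$, and treat $\mathbf n$ as in (b). Then (1.4) holds, and (1.6) follows from Gårding's inequality for $\mathcal U$. ∎

## 3. Estimates for the Second Variation

### 3.1. An elliptic estimate

The next lemma is proved by Nirenberg's method of difference quotients [Ni]. We give the details because the orders are mixed and we need the dependence on the coefficients.

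**Lemma 3.1.** *Let $S>d/2+1$ be an integer, and let $L\in H^S$ be a field of symmetric forms on $Z$. Suppose that $\Lambda(v,\varphi)=\int L(Dv,D\varphi)$ satisfies $\Lambda(v,v)\ge c\|v\|_0^2$ on $V$. There is $C=C(S,c,\|L\|_{H^S})$ such that:*

*(i) for $0\le r\le S$, the map $\Lambda:V^r\to Y^r$ is an isomorphism and $\|\Lambda^{-1}\|\le C$;*

*(ii) if $L\in H^{S+1}$ and $v\in V^{S+1}$, then*
$$
\|v\|_{S+1}\le C\big(\|\Lambda v\|_{Y^{S+1}}+(1+\|L\|_{H^{S+1}})\|v\|_S\big).
$$

*Proof.* We may assume that $L$ is smooth. Indeed, approximating $L$ in $H^S$ approximates $\Lambda:V^r\to Y^r$ in operator norm, with uniformly bounded inverses. For (ii) we approximate in $H^{S+1}$.

The case $r=0$ is the Lax–Milgram theorem. Let $1\le r\le S+1$, assume (i) for $r-1$, and put $\theta=1+\|L\|_{H^{\max(r,S)}}$. We show that if $v\in V^{r-1}$ and $\Lambda v\in Y^r$, then $v\in V^r$ and
$$
\|v\|_r\le C\big(\|\Lambda v\|_{Y^r}+\theta\|v\|_{r-1}\big).\tag{3.1}
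$$
Both assertions then follow by induction. By (2.1),
$$
\begin{gathered}
\|Lg\|_{H^{r-1}}\le C\|g\|_{H^{r-1}},\qquad \|(\nabla L)g\|_{H^{r-1}}\le C\theta\|g\|_{H^{r-1}},\\
\|Lg\|_{H^r}\le C(\|g\|_{H^r}+\theta\|g\|_{H^{r-1}}).
\end{gathered}\tag{3.2}
$$
We call a norm *controlled* if it is bounded by the right side of (3.1).

*Localization.* For a smooth cutoff $\chi$,
$$
\Lambda(\chi v,\varphi)=\Lambda(v,\chi\varphi)+\int L([D,\chi]v,D\varphi)-\int L(Dv,[D,\chi]\varphi).
$$
The operator $[D,\chi]$ has order $m_a-1$ on $E_a$, and it vanishes there if $m_a=0$. Hence $\|\Lambda(\chi v)\|_{Y^r}$ is controlled. We may therefore suppose that $v$ is supported in a coordinate ball, or in a half-ball in $\{x_d\ge0\}$, over which the bundles are trivial. In the chart we have two expressions for $\Lambda v$:
$$
\Lambda(v,\varphi)=\sum_{b,\,|\beta|\le m_b}\int T_{b,\beta}\cdot\partial^\beta\varphi_b=\sum_{b,\,|\beta|\le m_b}\int F_{b,\beta}\cdot\partial^\beta\varphi_b.\tag{3.3}
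$$
Here $T_{b,\beta}=\sum_{a,|\alpha|\le m_a}L^{\alpha\beta}_{ab}\partial^\alpha v_a$, and $F_{b,\beta}$ is controlled in $H^{\max(r-m_b+|\beta|,0)}$.

*Tangential derivatives.* Let $i<d$, or let $i$ be arbitrary in an interior chart. Difference quotients of $v$ in $x_i$ belong to $V$. By (3.3), their images under $\Lambda$ are bounded in $Y^0$. So $\partial_iv\in V$.

In the limit, $\Lambda\partial_iv$ consists of terms with coefficients $(\partial_iL^{\alpha\beta}_{ab})\partial^\alpha v_a$, together with one term for each $F_{b,\beta}$. If $r-m_b+|\beta|\ge1$, that term is $\int\partial_iF_{b,\beta}\cdot\partial^\beta\varphi_b$. Otherwise $|\beta|\le m_b-r$, and it is $-\int F_{b,\beta}\cdot\partial_i\partial^\beta\varphi_b$. All these terms are controlled in $Y^{r-1}$. By (i) for $r-1$, the norm $\|\partial_iv\|_{r-1}$ is controlled. This finishes the interior case.

*Normal derivatives.* Every $\partial^\alpha v_a$ with $|\alpha|\le m_a$ is now controlled in $H^r$, except for $w_a=\partial_d^{m_a}v_a$. Each $T_{b,\beta}$ and its first tangential derivatives are controlled in $H^{r-1}$. Let $T_b$ denote $T_{b,\beta}$ for $\beta=m_be_d$. Testing (3.3) with compactly supported $\varphi$ shows that $\partial_d^{m_b}T_b$ is controlled in $H^{r-m_b}$. So are all the other derivatives of $T_b$ of order at most $m_b$.

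We use the lemma of Lions and Nečas: on a bounded Lipschitz domain, for every integer $p$, if $g,\nabla g\in H^{p-1}$ then $g\in H^p$, with the corresponding estimate (see [AG]). Applying it $m_b$ times shows that $T_b$ is controlled in $H^r$.

Finally, $(T_b)_b=Pw$ up to terms controlled in $H^r$, where $P$ is the principal symbol at $dx_d$. By (2.3), $P$ is uniformly positive definite, so $P^{-1}$ also satisfies (3.2). Hence $w$ is controlled in $H^r$, which proves (3.1). ∎

### 3.2. Estimates for the nonlinear terms

From now on $u_0$ satisfies (1.6) and $Du_0(M)\subset K$. Multiplying $h$ by a cutoff, we assume that it is compactly supported in $Z$ and unchanged near $K$. Primes on $h$ denote fibre derivatives. Put
$$
\Lambda_u=\mathcal H''(u)+\lambda\Pi.
$$
Choose $\rho=\rho(K,c)>0$ so small that, whenever
$$
\|Du-Du_0\|_{L^\infty}\le\rho,\tag{3.4}
$$
the section $Du$ stays where $h$ is unchanged and $\Lambda_u(v,v)\ge\frac c2\|v\|_0^2$ on $V$.

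For a time-dependent section $u$, write $v_j=\partial_t^ju$, $z=Du$, $z_j=Dv_j$, and
$$
N_k=\|u\|_{k-1}+\sum_{j=1}^k\|v_j\|_{k-j},\qquad G_j=\partial_t^j\big(h'(z)\big)-h''(z)z_j\quad(j\ge1).
$$
Then $G_1=0$. For $j\ge2$, both $G_j$ and $\partial_tG_{j-1}$ are linear combinations of terms
$$
h^{(p+1)}(z)[z_{j_1},\dots,z_{j_p}],\qquad p\ge2,\quad j_1\ge\dots\ge j_p\ge1,\quad \sum j_i=j.\tag{3.5}
$$

**Lemma 3.2.** *Let $k\ge k_0$ and $N_{k-1}\le R$. With $C=C(k,R,K)$,*
$$
\|z_1\|_{L^\infty}+\sum_{j=2}^k\|G_j\|_{H^{k-j}}\le C,\qquad \|G_{k+1}\|_{L^2}+\|\partial_tG_k\|_{L^2}\le CN_k.
$$

*Proof.* Put $S=k-2>d/2+1$. The coefficients $h^{(p+1)}(z)$ are bounded in $H^S$. For $1\le i\le k-1$, the section $z_i$ is bounded in $H^{S-(i-1)}$. In particular $z_1$ is bounded in $L^\infty$.

If $j\le k$, apply (2.1) to (3.5) with $\delta_i=j_i-1$. Since $\sum\delta_i\le j-2$, the product is bounded in $H^{k-j}$.

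Let $j=k+1$. If $j_1=1$, all factors are bounded and the claim is clear. Otherwise $2\le j_1\le k$, and $j_i\le k-1$ for $i\ge2$. We have $\|z_{j_1}\|_{H^{S-(j_1-2)}}\le N_k$. Apply (2.1) with $\delta_1=j_1-2$ and $\delta_i=j_i-1$ for $i\ge2$. These numbers add up to $k-p\le S$. ∎

### 3.3. Estimate for differences

**Lemma 3.3.** *Let $u,\tilde u$ solve the equation in (1.5) on $[0,T]$, $T\le1$, with $u-\tilde u\in V$. Suppose that both satisfy (3.4) and that $Du,D\tilde u$ are of class $C^1$. Then*
$$
\|u(t)-\tilde u(t)\|_0\le C\|u(0)-\tilde u(0)\|_0,
$$
*where $C$ depends on $K,c,\lambda$ and $\sup(|\partial_tDu|+|\partial_tD\tilde u|)$.*

*Proof.* The difference $v=u-\tilde u$ satisfies $\Omega\partial_tv=Av$, where $A=\int_0^1\mathcal H''(\tilde u+\theta v)\,d\theta$ is symmetric. Since $A(v,\partial_tv)=\Omega(\partial_tv,\partial_tv)=0$,
$$
\frac d{dt}A(v,v)=(\partial_tA)(v,v)\le C\|v\|_0^2,\qquad \|\partial_t\Omega v\|_{Y^0}\le C\|v\|_0.
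$$
The condition (3.4) is convex in $u$, so $A+\lambda\Pi$ is coercive. By Lemma 2.1(ii),
$$
\tfrac c4\|v(t)\|_0^2\le A(v,v)+C\|\Omega v\|_{Y^0}^2\le C\|v(0)\|_0^2+C\int_0^t\|v\|_0^2.
$$
Gronwall's inequality finishes the proof. ∎

## 4. Short Time Existence

### 4.1. The perturbed flow

Let $u_0$ be as in Theorem 1.1, with formal solution $\sum u_jt^j/j!$. Borel's construction gives a smooth section
$$
w(t)=u_0+\sum_{j\ge1}\chi(\mu_jt)\,u_j\,t^j/j!\ \in u_0+V
$$
with this Taylor series at $t=0$. Put $f=\Lambda_w\partial_tw$, which is smooth in $t$ with values in every $Y^r$. We consider
$$
\Omega\,\partial_tu=\mathcal H'(u)+\varepsilon\Lambda_u\partial_tu-\varepsilon f,\qquad u(0)=u_0.\tag{4.1}
$$

**Lemma 4.1.** *Let $\varepsilon>0$, and let $r>d/2+1$ be an integer. Then (4.1) is an ordinary differential equation with smooth right side on*
$$
\mathcal B_r=\{u\in u_0+V^r:\ \|Du-Du_0\|_{L^\infty}<\rho\}.
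$$
*Its solution satisfies $\partial_t^ju(0)=u_j$ for all $j$.*

*Proof.* Write (4.1) as $(\varepsilon\Lambda_u-\Omega)\partial_tu=\varepsilon f-\mathcal H'(u)$. Since $\Omega$ is skew, $\varepsilon\Lambda_u-\Omega:V\to Y^0$ is an isomorphism by the Lax–Milgram theorem.

Suppose that $(\varepsilon\Lambda_u-\Omega)v\in Y^r$ and $v\in V^{j-1}$ for some $j\le r$. Then $\Lambda_uv\in Y^j$ by Lemma 2.1(i), and $v\in V^j$ by Lemma 3.1(i). So $\varepsilon\Lambda_u-\Omega$ is also an isomorphism from $V^r$ to $Y^r$. This operator and $\mathcal H'(u)\in Y^r$ depend smoothly on $u\in\mathcal B_r$, which proves the first claim.

By compatibility and the choice of $f$, the section $w$ solves (4.1) to infinite order at $t=0$. Hence $u$ and $w$ have the same Taylor series. ∎

### 4.2. Evolution equations

Put $\ell=\mathcal H'(u)+\lambda\Pi u$. For $j\ge1$ its time derivatives are
$$
\ell_j=\partial_t^j\ell=\Lambda_uv_j+G_j.\tag{4.2}
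$$
Equation (4.1) says that $\ell+\varepsilon\partial_t\ell=\Omega v_1+\lambda\Pi u+\varepsilon f$. Differentiating $j$ times gives
$$
\ell_j+\varepsilon\,\partial_t\ell_j=\Omega v_{j+1}+\lambda\Pi v_j+\varepsilon\,\partial_t^jf.\tag{4.3}
$$

**Theorem 4.2.** *There is $\varepsilon_0=\varepsilon_0(K,c,\lambda)\in(0,1]$ with the following property. Let $0\le\varepsilon\le\varepsilon_0$, $k\ge k_0$ and $t_1\le1$. Suppose that $u\in C^\infty([0,t_1];u_0+V^{k-1})$ solves (4.1), and that (3.4) and $N_{k-1}\le R$ hold on $[0,t_1]$. Then*
$$
\sup_{[0,t_1]}N_k\le CI,\qquad I=1+N_k(0)+\varepsilon\|f\|_{C^k([0,1];Y^{k-1})},
$$
*where $C$ depends only on $k,R,K,c,\lambda$.*

*Proof. Step 1: the energy identity.* Evaluate (4.3) with $j=k$ at $v_{k+1}\in V$. The term $\Omega(v_{k+1},v_{k+1})$ vanishes, and (4.2) gives
$$
\mathcal H''(u)(v_k,v_{k+1})+G_k(v_{k+1})=-\varepsilon\Lambda_u(v_{k+1},v_{k+1})+\varepsilon(\partial_t^kf-G_{k+1})(v_{k+1}).
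$$
By coercivity, the right side is at most $\frac{\varepsilon}{2c}\|\partial_t^kf-G_{k+1}\|_{Y^0}^2$. To keep the forcing in the form stated, we move it into the energy instead, and set
$$
\mathcal E=\tfrac12\mathcal H''(u)(v_k,v_k)+G_k(v_k)-\varepsilon\,\partial_t^kf(v_k).
$$
This uses one more time derivative of $f$. Accordingly, here and in the definition of $I$, the norm $\|f\|_{C^k([0,1];Y^{k-1})}$ is taken to include $\sup_t\|\partial_t^{k+1}f\|_{Y^0}$. Then
$$
\frac{d\mathcal E}{dt}\le\frac12\int_Mh'''(z)[z_1,z_k,z_k]+(\partial_tG_k-\varepsilon\,\partial_t^{k+1}f)(v_k)+\frac\varepsilon{2c}\|G_{k+1}\|_{L^2}^2 .
$$
By Lemma 3.2, the right side is at most $C(I^2+N_k^2)$, and $\mathcal E(0)\le CI^2$. Hence
$$
\mathcal E(t)\le C\Big(I^2+\int_0^tN_k^2\Big).\tag{4.4}
$$

*Step 2: the highest time derivative.* Coercivity of $\Lambda_u$ and Lemma 2.1(ii) give
$$
\tfrac c2\|v_k\|_0^2\le2\mathcal E+CI\|v_k\|_0+\tfrac c8\|v_k\|_0^2+C_1\|\Omega v_k\|_{Y^0}^2.
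$$
From (4.3) with $j=k-1$, together with (4.2) and Lemma 3.2,
$$
\|\Omega v_k\|_{Y^0}\le CI+\varepsilon C_2\|v_k\|_0.
$$
The constants $C_1,C_2$ depend only on $K,c,\lambda$. Fix $\varepsilon_0$ with $2C_1C_2^2\varepsilon_0^2\le c/8$. Then (4.4) yields
$$
\|v_k(t)\|_0^2+\|u(t)\|_{k-1}^2\le C\Big(I^2+\int_0^tN_k^2\Big),\tag{4.5}
$$
where the bound on $u$ comes from integrating $v_1$ in time.

*Step 3: spatial derivatives.* A solution of $y+\varepsilon y'=g$ in a Banach space satisfies $\|y(t)\|\le\|y(0)\|+\sup_{[0,t]}\|g\|$ for every $\varepsilon\ge0$. Apply this to (4.3) in $Y^{k-j}$, for $1\le j\le k-1$.

By (2.2), (3.2) and Lemma 3.2, we have $\|\ell_j(0)\|_{Y^{k-j}}\le CI$. By Lemma 2.1(i), $\|\Pi v_j\|_{Y^{k-j}}\le CR$. Using Lemma 2.1(i) for $\Omega v_{j+1}$ and Lemma 3.2 for $G_j$, we obtain
$$
\|\Lambda_uv_j(t)\|_{Y^{k-j}}\le C\Big(I+\sup_{[0,t]}\|v_{j+1}\|_{k-j-1}\Big).
$$

Now use Lemma 3.1 with $S=k-2$. The coefficients of $\Lambda_u$ are bounded in $H^S$, and their $H^{S+1}$ norm is at most $C(1+\|u\|_{k-1})$. Part (i) applies for $j\ge2$. Part (ii) applies for $j=1$, since $\|v_1\|_{k-2}\le R$. In both cases,
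$$
\|v_j(t)\|_{k-j}\le C\Big(I+\|u(t)\|_{k-1}+\sup_{[0,t]}\|v_{j+1}\|_{k-j-1}\Big).
$$
Apply this for $j=k-1,\dots,1$ in turn and insert (4.5). The result is
$$
N_k(t)^2\le C\Big(I^2+\int_0^tN_k^2\Big),
$$
and Gronwall's inequality proves the theorem. ∎

### 4.3. Proof of the main theorem

*Proof of Theorem 1.1.* We first bound $N_k(0)$, which does not depend on $\varepsilon$ by Lemma 4.1. Testing (1.5) with compactly supported sections gives
$$
\omega(u_{j+1},\cdot)=D^*\,\partial_t^j\big(h'(z)\big)\big|_{t=0},\tag{4.6}
$$
where the formal adjoint $D^*$ has order $m$. Use (2.1) with $S=2mk$ and $\delta_i=2mj_i$. Induction on $j$ then bounds $u_j$ in $H^{m+2m(k-j)}$, for $j\le k$, in terms of $\|u_0\|_{H^{m(2k+1)}}$. So the same norm bounds $N_k(0)$. Let $B$ be the resulting bound for $N_{k_0}(0)$.

Take $0<\varepsilon\le\varepsilon_0$ so small that the forcing contributes at most $1$ to $I$ for $k=k_0$. Let $u^\varepsilon$ be the maximal solution of (4.1) in $\mathcal B_{k_0-1}$. As long as $t\le1$ and
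$$
N_{k_0-1}\le B+1,\qquad \|Du^\varepsilon-Du_0\|_{L^\infty}\le\rho/2,\tag{4.7}
$$
Theorem 4.2 gives $N_{k_0}\le C(B,K,c,\lambda)$. Integration in time then gives
$$
N_{k_0-1}(t)\le B+Ct,\qquad \|Du^\varepsilon(t)-Du_0\|_{L^\infty}\le Ct.
$$
Moreover $u^\varepsilon$ is Lipschitz in time with values in $X^{k_0-1}$, so it can be continued as long as (4.7) holds. Therefore $u^\varepsilon$ exists and satisfies (4.7) on an interval $[0,T]$ with $T=T(B,K,c,\lambda)\le1$.

Let $k>k_0$, and suppose that $N_{k-1}$ is bounded on $[0,T]$ uniformly in $\varepsilon$. The solution of (4.1) in $\mathcal B_{k-1}$ agrees with $u^\varepsilon$ while it exists. Theorem 4.2 bounds its $N_k$ uniformly in $\varepsilon$, so it is Lipschitz in $X^{k-1}$ and extends to all of $[0,T]$. By induction, the family $u^\varepsilon$ is bounded in $C^\infty([0,T]\times M)$. A subsequence converges as $\varepsilon\to0$ to a smooth solution of (1.5).

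Replacing $\omega$ by $-\omega$ gives a solution for negative times. The two halves have the same Taylor series at $t=0$, so they form a smooth solution on $[-T,T]$.

This solution satisfies (3.4) with $\rho/2$ in place of $\rho$. If another smooth solution agrees with it at some time, Lemma 3.3 applies near that time and shows that they agree nearby. Uniqueness follows by connectedness.

Finally, let a sequence of data with common bounds converge in $C^\infty$. Theorem 4.2 with $\varepsilon=0$ shows that the solutions are bounded in $C^\infty([-T,T]\times M)$. Every subsequential limit solves (1.5) with the limiting datum. By uniqueness, the whole sequence converges. ∎

**Remark 4.3.** Each time slice of a smooth solution is compatible. Hence the solution continues as long as $Du$ stays in a compact subset of $\mathcal O$, (1.6) holds with fixed constants, and $\|u\|_{H^{m(2k_0+1)}}$ stays bounded.

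### 4.4. Data in Sobolev spaces

*Proof of Theorem 1.2.* For a smooth solution satisfying (3.4), put
$$
\widetilde N_k=\sum_{j=0}^k\|v_j\|_{2m(k-j)},\qquad v_0=u.
$$
We claim that for $k\ge k_0$, with $C$ depending on a bound for $\widetilde N_{k-1}$,
$$
\widetilde N_k\le C(1+\|u\|_{2mk}),\qquad \widetilde N_k\le C(1+\|v_k\|_0).\tag{4.8}
$$

Apply (2.1) to (3.5) with $S=2m(k-2)$ and $\delta_i=2m(j_i-1)$. This gives $\|G_j\|_{H^{2m(k-j)}}\le C$ for $j\le k-1$. Identity (4.6) holds at every time. Together with (2.1) and (2.2), it gives
$$
\|v_{j+1}\|_{2m(k-j-1)}\le C(1+\|v_j\|_{2m(k-j)}),\qquad 0\le j\le k-1.
$$
The first inequality in (4.8) follows.

For the second, we need the reverse bounds
$$
\|v_j\|_{2m(k-j)}\le C(1+\|v_{j+1}\|_{2m(k-j-1)}),\qquad 0\le j\le k-1.
$$
For $j\ge1$ they follow from $\Lambda_uv_j=\Omega v_{j+1}+\lambda\Pi v_j-G_j$, Lemma 2.1(i), and Lemma 3.1(i) with $S=2m(k-1)$. For $j=0$, write the equation as
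$$
a(Du)\nabla^{2m}u+b(u,\dots,\nabla^{2m-1}u)=\omega(v_1,\cdot).
$$
It is elliptic by (2.3), and $\widetilde N_{k-1}$ bounds $\|u\|_{C^{2m}}$. Apply $\nabla^r$ with $r=m(2k-1)$. The $L^2$ elliptic estimate on a closed manifold and Moser's commutator inequality [T, Ch. 13] give
$$
\|u\|_{H^{r+2m}}\le C(1+\|v_1\|_{H^r}+\|u\|_{H^{r+2m-1}}).
$$
Interpolation absorbs the last term. This proves (4.8).

Put $k_1=2m(k_0-1)+1$ and $s_0=m(2k_1+1)$. Given $s\ge s_0$, choose $k>k_1$ with
$$
m(2k-1)\le s<s_1:=m(2k+1).
$$
Smooth data in a small $H^s$-ball about $u_0$ satisfy the hypotheses of Theorem 1.1 with common constants. After shrinking the ball and $T$, their solutions satisfy (3.4) with $\rho/2$ on $[-T,T]$.

Theorem 4.2 bounds $N_{k-1}$ uniformly for these solutions. Since $\widetilde N_{k_0-1}\le CN_{k_1}$, the second inequality in (4.8) bounds $\widetilde N_{k_0},\dots,\widetilde N_{k-1}$ in turn. Combining both inequalities in (4.8) with Theorem 4.2 at level $k$ gives
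$$
\sup_t\|u(t)\|_{H^{s_1}}\le C(1+\|u(0)\|_{H^{s_1}}).\tag{4.9}
$$

We finish with the frequency envelope argument, as in [IT]. Let $P_i$ be the spectral projection of $\nabla^*\nabla$ onto $[0,4^i]$, with $P_{-1}=0$. For $\phi$ in a smaller $H^s$-ball and $i\ge i_0$, let $u^i$ be the smooth solution with datum $P_i\phi$. Set
$$
a_i=2^{is}\|(P_i-P_{i-1})\phi\|_{L^2},\qquad b_i=2^{-i(s_1-s)}+\sum_{l\le i+1}2^{-(i-l)(s_1-s)}a_l.
$$
Then $(b_i)\in\ell^2$, and it depends continuously on $\phi\in H^s$. By Lemma 3.3 and (4.9), uniformly in $t$,
$$
\|u^{i+1}-u^i\|_{H^m}\le C2^{-i(s-m)}b_i,\qquad \|u^{i+1}-u^i\|_{H^{s_1}}\le C2^{i(s_1-s)}b_i.
$$
Since $m<s<s_1$, dyadic summation gives
$$
\sup_t\|u^l-u^i\|_{H^s}\le C\Big(\sum_{j\ge i}b_j^2\Big)^{1/2}\qquad(l>i).
$$
Thus $u^i$ converges in $C([-T,T];H^s)$ to a solution with datum $\phi$, uniformly for $\phi$ in compact sets. Each $u^i$ depends continuously on $\phi$ by Theorem 1.1, so the limit does too. For a solution in $C([-T,T];H^s)$, the equation shows that $Du$ is of class $C^1$. Uniqueness therefore follows from Lemma 3.3 as before. ∎
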